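\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\E}{\mathrel{E}}

\begin{document}

\title{Isometry Groups and Sharp Bounds on Scott Ranks of Polish Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Polish metric space with countable dense subspace $\CM$. Chan proved that $\SR(X)<\omega_1^\CM$ if $X$ is rigid and $\SR(X)\leq\omega_1^\CM+1$ if $X$ is proper.

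The first bound is shown to hold whenever all sufficiently small closed subgroups of $\Iso(X)$ are locally compact. Among abelian pro-Lie Polish groups its exact range is determined. If such a group involves neither $\bbZ^\omega$ nor any $(\bbZ(p)^{<\omega})^\omega$, then every space with this isometry group satisfies the bound. Otherwise some space with this isometry group has Scott rank $\omega_1$.

The second bound is lowered to $\omega+1$, which is optimal. More generally, the largest Scott rank of a locally compact Polish metric space with $k<\omega$ pseudo-components is exactly $\omega+k$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

The Scott analysis of a structure measures how hard it is to tell its tuples apart. One refines the relation of having the same atomic type through a transfinite sequence of back-and-forth relations $\sim_\alpha$, and the Scott rank records how long the refinement continues. Nadel \cite{Nadel} proved that a structure $\CM$ on $\omega$ has Scott rank at most $\omega_1^\CM+1$, where $\omega_1^\CM$ is the first ordinal not recursive in $\CM$.

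A metric space is a structure for the relations $d(x,y)<q$ and $d(x,y)>q$, with $q$ a positive rational. A Polish metric space $X$ is determined by any countable dense subspace $\CM$, so one may hope for a similar bound. Fokina, Friedman, Koerwien, and Nies \cite{FFKN} showed that $\SR(X)\leq\omega+1$ for compact $X$, and they asked whether $\SR(X)$ is always countable. (Ranks are normalized as in \cite{Chan}.) Doucha \cite{Doucha} proved that $\SR(X)\leq\omega_1$. The two main theorems of Chan \cite{Chan} are
$$\SR(X)\leq\omega_1^\CM+1\ \text{ if $X$ is proper},\qquad\qquad \SR(X)<\omega_1^\CM\ \text{ if $X$ is rigid}.$$
Nies and Turetsky \cite{Blog} reproved and extended some of these results by recursion theory. Recently T\"ornquist \cite{Tornquist} constructed a Polish metric space of uncountable Scott rank. Some hypothesis is therefore needed in Chan's theorems, which leads to the following.

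\begin{question}\label{main question}
What is the best bound for proper spaces? Which isometry groups can take the place of the trivial group in the theorem on rigid spaces?
\end{question}

Section \ref{basics} fixes the definitions. Section \ref{proper section} answers the first question. The natural setting is that of locally compact spaces with finitely many pseudo-components in the sense of Gao and Kechris \cite{GK}. Proper spaces and connected locally compact spaces have just one.

\medskip\noindent\textbf{Theorem \ref{finite components}.}
\textit{Let $1\leq k<\omega$. The largest Scott rank of a locally compact Polish metric space with $k$ pseudo-components is $\omega+k$. The largest Scott rank of a proper Polish metric space is $\omega+1$.}
\medskip

The remaining sections concern the second question. A Polish group is \emph{pro-Lie} if it has arbitrarily small closed normal subgroups with Lie quotients, where countable discrete groups count as Lie groups. All non-archimedean abelian Polish groups are pro-Lie, as are all abelian isometry groups of locally compact Polish metric spaces. A Polish group \emph{involves} a Polish group $P$ if one of its closed subgroups admits a continuous homomorphism onto $P$. Let $\bbZ(p)^{<\omega}$ be the discrete direct sum of countably infinitely many cyclic groups of order $p$. The groups
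$$\bbZ^\omega\qquad\text{and}\qquad(\bbZ(p)^{<\omega})^\omega\quad(p\text{ prime})$$
will be called \emph{forbidden}. By work of Solecki \cite{Solecki} and of Ding and Gao \cite{DG}, a non-archimedean abelian Polish group induces only Borel orbit equivalence relations exactly when it involves no forbidden group.

Section \ref{hyperarithmetic section} finds hyperarithmetic isometries between tuples in the same orbit. The difficulty is that the hypotheses concern $\Iso(X)$ only as a topological group, and no presentation of that group is given in terms of $\CM$. Section \ref{construction section} builds spaces of rank $\omega_1$ with a prescribed isometry group. Section \ref{main results} deduces the main theorems.

\medskip\noindent\textbf{Theorem \ref{effective bound}.}
\textit{Let $X$ be a Polish metric space. Suppose that every closed subgroup of $\Iso(X)$ contained in some fixed neighborhood of the identity is either locally compact, or an abelian pro-Lie group involving no forbidden group. Then $\SR(X)<\omega_1^\CM$ for every countable dense $\CM\subseteq X$.}
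\medskip

This contains both of Chan's theorems, since a proper space has a locally compact isometry group \cite{GK}. It also applies whenever $\Iso(X)$ has no small subgroups, for example when it is a Banach--Lie group. For abelian groups there is a converse.

\medskip\noindent\textbf{Theorem \ref{dichotomy}.}
\textit{Let $G$ be an abelian Polish group whose sufficiently small closed subgroups are pro-Lie. The following are equivalent.}
\begin{enumerate}
\item \textit{$\SR(X)<\omega_1^\CM$ for every Polish metric space $X$ with $\Iso(X)\cong G$ and every countable dense $\CM\subseteq X$.}
\item \textit{$\SR(X)<\omega_1$ for every Polish metric space $X$ with $\Iso(X)\cong G$.}
\item \textit{No closed pro-Lie subgroup of $G$ involves a forbidden group.}
\end{enumerate}
\textit{If $G$ is itself pro-Lie, then (3) says that $G$ involves no forbidden group, and it suffices in (2) to consider locally compact $X$.}
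\medskip

The restriction to pro-Lie subgroups in (3) is necessary. The additive group of $\ell^1$ involves every abelian Polish group \cite{GP}, yet it satisfies (1) because it has no small subgroups. A characterization of (1) or (2) for arbitrary Polish groups is not obtained here.

Several earlier ideas are used. The compactness argument of Section \ref{proper section} is a local form of the argument of Gromov used in \cite{FFKN}. The approximation trees of Section \ref{basics} are a version of the approximation games of \cite{Chan}, which build on \cite{Doucha}, and the recursion theoretic treatment of such ranks follows \cite{Blog}. Trees of groups and cosets come from Makkai \cite{Makkai} and Solecki \cite{Solecki}. Prescribing an isometry group by attaching copies of homogeneous spaces is a method of \cite{GK}.

\section{Basics}\label{basics}

Throughout, $X$ is a nonempty complete separable metric space and $\CM=\{m_i:i\in\omega\}$ is dense in $X$. As an oracle, $\CM$ is the real coding the distance relations among the $m_i$. The group $\Iso(X)$ of surjective isometries is a Polish group under pointwise convergence. Isomorphisms of Polish groups are topological.

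\begin{definition}\label{scott rank}
Let $\bar a$ and $\bar b$ be tuples from $X$ of equal length. Put $\bar a\sim_0\bar b$ if $a_i\mapsto b_i$ preserves distances. Put $\bar a\sim_{\alpha+1}\bar b$ if for each $x$ there is $y$, and for each $y$ there is $x$, with $\bar ax\sim_\alpha\bar by$. At limits take intersections.

Let $\SR(\bar a,\bar b)$ be the least $\alpha$ with $\bar a\not\sim_\alpha\bar b$, or $\infty$ if there is none. Let $\SR(\bar a)$ be the supremum of the values $\SR(\bar a,\bar b)\neq\infty$, and let $\SR(X)=\sup_{\bar a}(\SR(\bar a)+1)$.

Write $\bar a\E\bar b$ if $g\bar a=\bar b$ for some $g\in\Iso(X)$.
\end{definition}

The relations $\sim_\alpha$ decrease with $\alpha$, pass to subtuples, and contain $E$. If $\sim_\alpha$ equals $E$, then $\SR(X)\leq\alpha+1$.

In a wellfounded tree, the rank of a node is the least ordinal greater than the ranks of its immediate extensions. The rank of the tree is the rank of its root.

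\begin{definition}\label{approximation tree}
Fix a recursive $\nu:\omega\to\omega$ taking each value infinitely often. Let $T(\bar a,\bar b)$ be the tree of finite sequences $((c_j,e_j):j<k)$ of pairs from $\CM$ which satisfy, whenever the terms are defined, $c_{2i}=m_{\nu(i)}$, $e_{2i+1}=m_{\nu(i)}$, and
$$|d(a_l,c_j)-d(b_l,e_j)|<2^{-j},\qquad |d(c_i,c_j)-d(e_i,e_j)|<2^{-i}+2^{-j}.$$
It is regarded as a tree on $\omega$.
\end{definition}

\begin{fact}\label{tree and rank}
If $\neg(\bar a\E\bar b)$, then $T(\bar a,\bar b)$ is wellfounded. If moreover $\bar a\sim_\alpha\bar b$, then its rank is at least $\alpha$.
\end{fact}

\begin{proof}
Suppose there is a branch. Given $x\in X$, choose $j_n\to\infty$ with $c_{j_n}\to x$ and put $gx=\lim_n e_{j_n}$. The second inequality shows that $g$ is well defined and preserves distances. The symmetric construction gives its inverse, and the first inequality gives $g\bar a=\bar b$.

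For the second assertion, say that a sequence of $k$ pairs with the prescribed entries is $\beta$-witnessed if there are $\bar x,\bar y\in X^k$ with $\bar a\bar x\sim_\beta\bar b\bar y$ and $d(x_j,c_j)+d(y_j,e_j)<2^{-j}$ for $j<k$. Such a sequence lies in $T(\bar a,\bar b)$. For $\gamma<\beta$ it has a $\gamma$-witnessed immediate extension: play the next prescribed point, take an exact answer in $X$, and approximate that answer from $\CM$. By induction, a $\beta$-witnessed node has rank at least $\beta$. The root is $\alpha$-witnessed.
\end{proof}

Thus $\SR(\bar a,\bar b)=\infty$ if and only if $\bar a\E\bar b$. One also recovers Doucha's bound. The orbit of $\bar a$ is Borel, so the trees $T(\bar a,\bar b)$ with $\bar b$ outside this orbit form an analytic set of wellfounded trees. By boundedness $\SR(\bar a)<\omega_1$, and so $\SR(X)\leq\omega_1$.

The following facts about abelian groups will be needed. The identity component of $G$ is denoted $G^\circ$. A \emph{Lie sequence} in an abelian Polish group is a decreasing sequence of closed subgroups with Lie quotients which converges to $0$, that is, every neighborhood of $0$ contains one of them. Since Lie groups have no small subgroups, a continuous homomorphism into a Lie group kills all sufficiently small subgroups. In particular, every abelian pro-Lie Polish group has a Lie sequence. A \emph{character} is a continuous homomorphism into $\bbT=\bbR/\bbZ$.

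\begin{fact}\label{pro-Lie facts}
Countable products of locally compact abelian Polish groups are pro-Lie. Let $G$ be an abelian pro-Lie Polish group and $H$ a closed subgroup.
\begin{enumerate}
\item (Hofmann and Morris \cite{HM}, Chapters 3 and 5) $H$ is pro-Lie. Moreover $G\cong\bbR^\kappa\times G_1$, where $\kappa\leq\omega$, $G_1^\circ$ is compact, and $G_1/G_1^\circ$ is non-archimedean.
\item (Kaplan \cite{Kaplan}) Every character of $H$ extends to $G$, and $H$ is the intersection of the kernels of countably many characters of $G$.
\end{enumerate}
\end{fact}

Kaplan's theorems concern closed subgroups of products of locally compact abelian groups. They apply because a Lie sequence embeds $G$ as a closed subgroup of such a product. Countably many characters suffice because $G\setminus H$ is Lindel\"of.

\begin{definition}\label{tame sequence}
A sequence $(L_n:n\in\omega)$ of abelian groups is \emph{tame} if all but finitely many $L_n$ are torsion and, for each prime $p$, all but finitely many $L_n$ have only finitely many elements of order $p$.
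\end{definition}

\begin{fact}\label{tameness facts}
\leavevmode
\begin{enumerate}
\item (Ding and Gao \cite{DG}) Let $S$ be a non-archimedean abelian Polish group involving no forbidden group. If $(S_n)$ is a decreasing neighborhood base of open subgroups, then $(S_n/S_{n+1}:n\in\omega)$ is tame.
\item (Solecki \cite{Solecki}) Some continuous action of $\bbZ^\omega$ on a Polish space has a non-Borel orbit equivalence relation.
\end{enumerate}
\end{fact}

\section{Bounds for Proper and Locally Compact Polish Metric Spaces}\label{proper section}

\begin{definition}\label{pseudo-components}
(\cite{GK}) Let $X$ be locally compact. Let $\rad(x)\in(0,\infty]$ be the supremum of the $r$ such that the closed ball $\bar B(x,r)$ is compact. Write $x\rightsquigarrow y$ if $d(x,y)<\rad(x)$. Two points lie in the same \emph{pseudo-component} if each can be reached from the other by a finite $\rightsquigarrow$-chain.
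\end{definition}

Pseudo-components are clopen, so a connected space has only one. So does a proper space, where $\rad$ is identically $\infty$.

\begin{lemma}\label{omega suffices}
Let $X$ be locally compact with finitely many pseudo-components. If $\bar a$ meets all of them and $\bar a\sim_\omega\bar b$, then $\bar a\E\bar b$.
\end{lemma}

\begin{proof}
Write $\bar u\approx\bar v$ if there are tuples $\bar u^n\to\bar u$ and $\bar v^n\to\bar v$ with $\bar u^n\sim_n\bar v^n$ for all $n$. This relation is symmetric, passes to subtuples, contains $\sim_\omega$, and is contained in $\sim_0$. Suppose $\bar u\approx\bar v$.

First, $\rad(u_i)=\rad(v_i)$. Let $r<r'<\rad(u_i)$. If $\bar B(v_i,r)$ is not compact, then by completeness it has an infinite $\eta$-separated subset for some $\eta>0$. Transferring $m$ of these points by $\bar u^n\sim_n\bar v^n$, with $n$ large, gives $m$ points of $\bar B(u_i,r')$ which are $\eta$-separated. As $m$ is arbitrary, this contradicts the compactness of that ball. So $\rad(v_i)\geq\rad(u_i)$, and symmetry gives equality.

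Second, if $u_i\rightsquigarrow x$, then there is $y$ with $\bar ux\approx\bar vy$ and $v_i\rightsquigarrow y$. For $n\geq1$, choose $y_n$ with $\bar u^nx\sim_{n-1}\bar v^ny_n$. Then $d(v_i,y_n)\to d(u_i,x)<\rad(v_i)$. Hence a subsequence of $(y_n)$ converges, and its limit is the required $y$.

So $\rightsquigarrow$-chains starting in a tuple can be copied across $\approx$ in either direction. If $b_i$ and $b_j$ lie in one pseudo-component, copying the chains between them shows that $a_i$ and $a_j$ do too. Thus $\bar b$ meets at least as many pseudo-components as $\bar a$, and hence meets all of them. Every point of $X$ can now be reached from $\bar a$ and also from $\bar b$. Therefore the pairs $\bar u\approx\bar v$ extending $(\bar a,\bar b)$ form a back-and-forth system. This gives $\SR(\bar a,\bar b)=\infty$.
\end{proof}

The lower bounds use the following device. Let $Y$ be a countable metric space whose nonzero distances are at least $1$, and let $\mu:Y\to\omega\setminus\{0\}$. Form $Y^\mu$ by replacing each $y$ with a cluster of $\mu(y)$ points at mutual distance $1/2$. Distances between different clusters are those of $Y$. This is a locally compact Polish metric space. Each member of $\Iso(Y^\mu)$ induces a member of $\Iso(Y)$ preserving $\mu$.

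A finite partial injection $p$ of $Y^\mu$ \emph{lifts} $t\in\Iso(Y)$ if it sends points over $y$ to points over $ty$. Such a map preserves distances. Call $p$ an \emph{$\alpha$-map} if $\bar a\sim_\alpha p\bar a$, where $\bar a$ enumerates its domain.

\begin{lemma}\label{clusters}
Suppose $t$ preserves the function $\min(\mu,n)$, $p$ lifts $t$, and $|p|<n$. Then any given point can be put into the domain, or into the range, of a lift of $t$ extending $p$ by at most one pair. Consequently $p$ is an $(n-|p|)$-map.
\end{lemma}

\begin{proof}
Let the point lie over $y$ and outside the domain of $p$. If the domain has $j$ points over $y$, then the range has $j$ points over $ty$, and $j<\min(\mu(y),n)\leq\mu(ty)$. So there is an unused point over $ty$. The other direction is symmetric.
\end{proof}

\begin{theorem}\label{finite components}
Let $1\leq k<\omega$. The largest Scott rank of a locally compact Polish metric space with $k$ pseudo-components is $\omega+k$. The largest Scott rank of a proper Polish metric space is $\omega+1$.
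\end{theorem}

\begin{proof}
Suppose $X$ has $k$ pseudo-components, $\bar a$ is nonempty, and $\bar a\sim_{\omega+(k-1)}\bar b$. Add $k-1$ points to $\bar a$ so that it meets every pseudo-component, and answer them on the side of $\bar b$. Lemma \ref{omega suffices} gives $\bar a\E\bar b$. Thus $\SR(X)\leq\omega+k$.

\emph{A proper space of rank $\omega+1$.} Let $Y=\bbZ$ with its usual metric, and let $\mu(i)=1+v_2(3i+1)$, where $v_2$ is the $2$-adic valuation. Bounded subsets of $Y^\mu$ are finite. Choose $a$ over $0$ and $b_n$ over $2^n$. Translation by $2^n$ preserves $\min(\mu,n+1)$, so $a\sim_n b_n$.

For each $m$ there is an $i$ with $2^m\mid 3i+1$. Hence, if $i\mapsto i+t$ preserves $\mu$, then $t=0$. Likewise, if $i\mapsto t-i$ preserved $\mu$, then $3t+2$ would be $0$. So $\neg(a\E b_n)$ for every $n$, and $\SR(a)\geq\omega$.

\emph{A space of rank $\omega+k$ for $k\geq2$.} Put $l=k-1$. Let $Y$ be the disjoint union of $l$ copies $B_1,\dots,B_l$ of $\bbZ$ and the finite sets $W_j=(\bbZ/(2\cdot3^j)\bbZ)^l$, $j\in\omega$. The distance between distinct points is
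\begin{itemize}
\item $2$ for consecutive integers in the same $B_i$;
\item $2+\frac1{j+2}$ for a point of $W_j$ and a point of $W_{j+1}$;
\item $3$ for $m\in B_i$ and $w\in W_j$ with $m\equiv w_i\pmod{2\cdot3^j}$;
\item $4$ in all other cases.
\end{itemize}
These values lie in $[2,4]$, so they define a metric. Let $\mu=1$ on each $B_i$. For $w\in W_j$, let $\mu(w)=j+2$ if $\sum_iw_i\equiv0\pmod{3^j}$, and let $\mu(w)=j+1$ otherwise. Each point of $Y^\mu$ has finitely many points at distance less than $3$ and infinitely many at distance $3$. So $\rad$ is identically $3$, and there are $k$ pseudo-components, lying over $B_1,\dots,B_l$ and $\bigcup_jW_j$.

Each $t\in\bbZ^l$ acts isometrically on $Y$, by adding $t_i$ on $B_i$ and adding $t$ on each $W_j$. If $3^n\mid\sum_it_i$, then $t$ preserves $\min(\mu,n+2)$. Call a finite partial injection $p$ \emph{good} if, for some $t\in\bbZ^l$ and $j\in\omega$, it lifts $t$, $3^j\mid\sum_it_i$, and its domain has no point over $\bigcup_{j'>j}W_{j'}$.

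Suppose $p$ is good and avoids the points over $B_i$. Given $n\geq j$, add a suitable multiple of $2\cdot3^j$ to $t_i$. This produces a $t'$, still lifted by $p$, whose coordinate sum is divisible by $3^n$. Lemma \ref{clusters}, with $n$ large, now shows two things: $p$ is an $\omega$-map, and any point can be added to the domain or range of $p$ so that it remains good. By induction on $r$, a good map which avoids $r+1$ of the $B_i$ is an $(\omega+r)$-map. In particular, if $a$ lies over $0\in W_0$ and $b$ lies over $(1,0,\dots,0)\in W_0$, then $a\sim_{\omega+(l-1)}b$.

Suppose an isometry took $a$ to $b$, and let $f$ be the induced isometry of $Y$. The distances below $3$ show that $f$ preserves each $W_j$ and permutes the $B_i$. So it sends the set of zeros of the $B_i$ to a set $\{t_1,\dots,t_l\}$ with $t_i\in B_i$. The point $0\in W_j$ is the only point of $W_j$ at distance $3$ from all these zeros. Hence it is sent to the residue of $t=(t_1,\dots,t_l)$. Since $f$ preserves $\mu$, one has $3^j\mid\sum_it_i$ for all $j$, so $\sum_it_i=0$. But on $W_0$ one finds $t\equiv(1,0,\dots,0)\pmod2$, a contradiction. Therefore $\omega+l\leq\SR(a,b)\neq\infty$, and $\SR(Y^\mu)\geq\omega+k$.
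\end{proof}

\section{Hyperarithmetic Isometries}\label{hyperarithmetic section}

Identify $x\in X$ with $(d(x,m_i))_i\in\bbR^\omega$, and identify $g\in\Iso(X)$ with $(gm_i)_i\in(\bbR^\omega)^\omega$. These identifications are topological embeddings. Their images, the metric, the group operations, and the action are arithmetical in $\CM$. In this section $z$ is a real computing $\CM$.

\begin{fact}\label{effective facts}
(See \cite{Moschovakis}, Sections 4A, 4D, and 4F.)
\begin{enumerate}
\item The ranks of the members of a $\Sigma^1_1(z)$ set of wellfounded trees on $\omega$ are bounded below $\omega_1^z$.
\item If $R$ is $\Pi^1_1(z)$, then so is $\{x:(\exists y\in\Delta^1_1(z,x))\,R(x,y)\}$.
\item A nonempty $\sigma$-compact $\Delta^1_1(z)$ set has a $\Delta^1_1(z)$ member.
\end{enumerate}
\end{fact}

The next fact is a case of the first reflection theorem (see \cite{HMS}).

\begin{fact}\label{reflection}
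Let $\mathcal P$ be a $\Pi^1_1(z)$ family of subsets of $\omega$ which is closed under taking subsets. Every $\Sigma^1_1(z)$ member of $\mathcal P$ is contained in a $\Delta^1_1(z)$ member of $\mathcal P$.
\end{fact}

\begin{proof}
Write the given member as $A=\{n:T_n\text{ is illfounded}\}$, with the $T_n$ nonempty and uniformly recursive in $z$. For a nonempty $z$-recursive tree $Q$, let $A_Q$ be the set of $n$ for which some map $Q\to T_n$ preserves strict extension. If $Q$ is illfounded, then $A_Q=A$. Otherwise $A_Q$ is a $\Delta^1_1(z)$ superset of $A$. If the fact failed, $Q$ would be wellfounded exactly when some subset of $A_Q$ lies outside $\mathcal P$. This would be a $\Sigma^1_1(z)$ definition of wellfoundedness for $z$-recursive trees, which is impossible.
\end{proof}

It is enough to understand the orbits of tuples that begin with one fixed tuple. This is why only small subgroups will matter.

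\begin{lemma}\label{localization}
Let $\bar c$ be a tuple from $\CM$. Suppose that whenever $\bar a$ extends $\bar c$ and $\bar a\E\bar b$, some $\Delta^1_1(\CM,\bar a,\bar b)$ member of $\Iso(X)$ takes $\bar a$ to $\bar b$. Then $\SR(X)<\omega_1^\CM$.
\end{lemma}

\begin{proof}
By Fact \ref{effective facts}(2), the pairs $(\bar a,\bar b)$, of all lengths, such that $\bar a$ extends $\bar c$ and $\neg(\bar a\E\bar b)$ form a $\Sigma^1_1(\CM)$ set. Their trees $T(\bar a,\bar b)$ are wellfounded, so they all have rank less than some $\alpha<\omega_1^\CM$. By Fact \ref{tree and rank}, none of these pairs satisfies $\bar a\sim_\alpha\bar b$.

Now let $\bar u\sim_{\alpha+|\bar c|}\bar v$ be arbitrary. There is $\bar e$ with $\bar c\bar u\sim_\alpha\bar e\bar v$, so $\bar u\E\bar v$. Thus $\SR(X)\leq\alpha+|\bar c|+1<\omega_1^\CM$.
\end{proof}

The isometries taking $\bar a$ to $\bar b$ form a coset of a closed subgroup. Cosets are treated first inside a product of countable groups.

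\begin{lemma}\label{cosets in products}
Let $A_n$, $n\in\omega$, be countable discrete abelian groups with uniformly $\Delta^1_1(z)$ presentations on subsets of $\omega$. Let $C\subseteq\prod_nA_n$ be a $\Delta^1_1(z)$ coset of a closed subgroup which involves no forbidden group. Then $C$ has a $\Delta^1_1(z)$ member.
\end{lemma}

\begin{proof}
A \emph{coset tree} is a tree whose $n$th level is, for each $n$, empty or a coset of a subgroup of $\prod_{i<n}A_i$. For a coset tree $T$, let
$$L_n(T)=\{0\}\cup\{s(n)-t(n):s,t\in T,\ |s|=|t|=n+1,\ s\res n=t\res n\}.$$
This is a subgroup of $A_n$. Any set $B$ of nodes is contained in a least coset tree $B^*$, obtained by closing under restrictions and under $(s,t,u)\mapsto s-t+u$ on each level. Consider the following property of $B$:
$$\text{every branch of $B^*$ belongs to $C$, and $(L_n(B^*):n\in\omega)$ is tame.}$$
It is $\Pi^1_1(z)$ and passes to subsets. The set of initial segments of members of $C$ is a $\Sigma^1_1(z)$ coset tree. It has the property, because $C$ is closed and by Fact \ref{tameness facts}(1). Fact \ref{reflection} therefore gives a $\Delta^1_1(z)$ coset tree $T$ whose set of branches is $C$ and for which $(L_n(T))_n$ is tame.

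Fix $y\in C$ and $n_0$ such that $L_n(T)$ is torsion for $n\geq n_0$. Discard the nodes incomparable with $y\res n_0$, and call the result $T$ again. It is still a $\Delta^1_1(z)$ coset tree with $(L_n(T))_n$ tame. The translate $Q=\{s-y\res|s|:s\in T\}$ is a tree isomorphic to $T$, and each of its levels is a torsion group.

For any tree $R$, let $R'$ be the tree of nodes having arbitrarily long extensions in $R$. The claim is that every node of $Q''$ lies on a branch of $Q$.

For a prime $p$, let $Q_p$ be the subtree of elements of $p$-power order. For all $n$ beyond some $n_p$, the $p$-primary part of $L_n(T)$ has finitely many elements of order $p$. It is then a finite sum of cyclic and Pr\"ufer $p$-groups, so it satisfies the descending chain condition on subgroups. Let $s\in Q_p'$ have length $n\geq n_p$. For $m>n$, consider the set of $v$ such that $s^\frown v$ extends to a node of $Q_p$ of length $m$. These sets form a decreasing sequence of nonempty cosets of subgroups of the $p$-primary part of $L_n(T)$. The sequence stabilizes, so $s$ has an immediate extension in $Q_p'$. Iterating, $s$ lies on a branch of $Q_p$. It follows that every node of $Q_p''$ lies on a branch of $Q_p$.

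Projection onto the $p$-primary component commutes with restriction, so it maps $Q'$ into $Q_p'$ and $Q''$ into $Q_p''$. A node of $Q''$ is the sum of its finitely many nonzero primary components. Adding branches through these components proves the claim.

Since $T$ is isomorphic to $Q$, the tree $T''$ consists exactly of the nodes lying on branches of $T$. So $T''$ is nonempty and has no terminal nodes. It is arithmetical in $T$, and its leftmost branch is a $\Delta^1_1(z)$ member of $C$.
\end{proof}

A second use of reflection supplies such a product for cosets of isometries.

\begin{lemma}\label{cosets of isometries}
Let $S$ be a closed abelian subgroup of $\Iso(X)$. Suppose $S^\circ$ is compact and $S/S^\circ$ is non-archimedean and involves no forbidden group. Then every $\Delta^1_1(z)$ left coset $C$ of $S$ has a $\Delta^1_1(z)$ member.
\end{lemma}

\begin{proof}
Let $U_n=\{g\in\Iso(X):d(gm_i,m_i)<2^{-n}\text{ for all }i<n\}$, and let $N_n$ be the subgroup generated by $S\cap U_n$. Since $S=C^{-1}C$, the $N_n$ are uniformly $\Sigma^1_1(z)$. They are decreasing open subgroups of $S$, and every open subgroup contains one of them. So the groups $N_n/S^\circ$ form a neighborhood base in $S/S^\circ$.

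For $g\in C$, let $\kappa_n(g)$ be the least code of an $n$-tuple from $\CM$ whose $i$th entry is at distance less than $2^{-n-1}$ from $gm_i$ for each $i<n$. If $\kappa_n(g)=\kappa_n(h)$, then $g^{-1}h\in N_n$.

Let $F$ be the free abelian group on symbols $[i]$, $i\in\omega$. Let $F_n$ be the subgroup generated by the symbols $[\kappa_n(g)]$, $g\in C$. Fix $g_*\in C$. The assignment $[\kappa_n(g)]\mapsto g_*^{-1}gN_n$ is well defined and extends to a homomorphism $\theta_n:F_n\to S/N_n$. Let $F_n^0$ be the subgroup of $F_n$ of elements with coefficient sum zero. Because $S$ is abelian, the restriction of $\theta_n$ to $F_n^0$ does not depend on $g_*$. Hence the disjoint sets
$$R_n^+=F_n^0\cap\ker\theta_n,\qquad R_n^-=F_n^0\setminus\ker\theta_n$$
do not depend on $g_*$ either. The sets $R_n^+$ are uniformly $\Sigma^1_1(z)$. So are the sets $R_n^-$, provided that the sets $S\setminus N_n$ are uniformly $\Sigma^1_1(z)$.

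This proviso can be arranged by enlarging the $N_n$, as follows. For each $n$, let $j(n)$ be the largest $j\leq n$ such that $N_n\subseteq S^\circ U_j$; note that $U_0=\Iso(X)$. Then $j(n)\to\infty$. As $S^\circ$ is compact, this has the following consequence for the sequence $V_n=N_n$:
\begin{equation}\label{small}
\text{for every $j$ there is an $n$ such that $V_n$ is covered by finitely many sets $O_{j,\bar e}$,}
\end{equation}
where $O_{j,\bar e}=\{g:d(gm_i,e_i)<2^{-j}\text{ for all }i<j\}$ for $\bar e\in\CM^j$. For $B\subseteq\omega\times F$, let $R_n(B)$ be the subgroup of $F$ generated by $\bigcup_{m\geq n}B_m$ when the generators used at different levels are kept apart; explicitly, put
$$V_n(B)=\big\langle g^{-1}h:\ g,h\in C,\ [\kappa_n(h)]-[\kappa_n(g)]\in\langle B_n\rangle\big\rangle\leq S,$$
where $B_n$ is the $n$th section of $B$. Only the groups $V_n(B)$ will be used. They are $\Sigma^1_1(z)$ uniformly in $n$ and $B$, and they increase with $B$. So the property that $(V_n(B))_n$ satisfies \eqref{small} is $\Pi^1_1(z)$ and passes to subsets. If $V_n\supseteq N_n$ are subgroups of $S$ and $B_n=F_n^0\cap\theta_n^{-1}(V_n/N_n)$, then $V_n(B)=V_n$.

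Now apply Fact \ref{reflection} repeatedly. Start with $V_n^0=N_n$. Given uniformly $\Sigma^1_1(z)$ subgroups $V_n^r\supseteq N_n$ satisfying \eqref{small}, take a $\Delta^1_1(z)$ set $B^r$ with $B_n^r\supseteq F_n^0\cap\theta_n^{-1}(V_n^r/N_n)$ for which the groups $V_n^{r+1}=V_n(B^r)$ satisfy \eqref{small}. The same witnesses to \eqref{small} can be kept at all stages. Indeed, the relation ``$N_n$ is covered by the sets $O_{j,\bar e}$ with $\bar e$ in the finite set $J$'' is $\Pi^1_1(z)$, so there is a $\Delta^1_1(z)$ choice $j\mapsto(n_j,J_j)$ of witnesses, and one reflects the property with these witnesses fixed. Indices for the $B^r$ can be chosen in a $\Delta^1_1(z)$ way, by $\Pi^1_1$ uniformization on $\omega$. Let $V_n=\bigcup_rV_n^r$. These are open subgroups of $S$ satisfying \eqref{small}. For $g,h\in C$, one has $g^{-1}h\in V_n$ if and only if $[\kappa_n(h)]-[\kappa_n(g)]\in\bigcup_rB_n^r$. So $V_n$ and $S\setminus V_n$ are both uniformly $\Sigma^1_1(z)$.

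Replace $N_n$ by $\bigcap_{m\leq n}V_m$, which contains it, and redefine $\theta_n$ and $R_n^\pm$ accordingly. Both $R_n^+$ and $R_n^-$ are now uniformly $\Sigma^1_1(z)$. Put $S_*=\bigcap_nN_n$, which contains $S^\circ$. If $s_n\in N_n$ for all $n$, then \eqref{small} and a diagonal argument give a subsequence along which $s_nm_i$ and $s_n^{-1}m_i$ are Cauchy for every $i$. This subsequence converges in $\Iso(X)$ to a member of $S_*$. Hence $S_*$ is compact, and the groups $N_n/S_*$ form a neighborhood base in $S/S_*$. Being a quotient of $S/S^\circ$, this group involves no forbidden group.

Apply Fact \ref{reflection} once more, to the property ``$\langle B_n\rangle\cap R_n^-=\emptyset$ for all $n$''. It gives uniformly $\Delta^1_1(z)$ subgroups $R_n\leq F$ which contain $R_n^+$ and miss $R_n^-$. Let $A_n=F/R_n$, and define the $\Delta^1_1(z)$ map
$$\Phi:C\to\prod_nA_n,\qquad\Phi(g)=([\kappa_n(g)]+R_n)_n.$$
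The map $\varphi(s)=\Phi(g_*s)-\Phi(g_*)$ is a homomorphism on $S$, because
$$[\kappa_n(g_*st)]-[\kappa_n(g_*s)]-[\kappa_n(g_*t)]+[\kappa_n(g_*)]\in R_n^+.$$
Its $n$th coordinate has kernel exactly $N_n$. So $\varphi$ induces a topological isomorphism of $S/S_*$ with a subgroup of $\prod_nA_n$, which is closed because it is Polish. The set $\Phi(C)$ is a coset of this subgroup.

The nonempty fibers of $\Phi$ are cosets of $S_*$ and hence compact. By Fact \ref{effective facts}(3), each $y\in\Phi(C)$ has a preimage in $\Delta^1_1(z,y)$. By Fact \ref{effective facts}(2), $\Phi(C)$ is $\Delta^1_1(z)$. Lemma \ref{cosets in products} gives a $\Delta^1_1(z)$ member of $\Phi(C)$, and this member has a $\Delta^1_1(z)$ preimage.
\end{proof}

\section{Spaces with a Prescribed Isometry Group}\label{construction section}

This section proves the following.

\begin{theorem}\label{realization}
Let $G$ be an abelian Polish group with a closed pro-Lie subgroup that involves a forbidden group. Then there is a Polish metric space $X$ with $\Iso(X)\cong G$ and $\SR(X)=\omega_1$. If $G$ is pro-Lie, then $X$ can be taken locally compact.
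\end{theorem}

The space will contain one fiber for each $x\in2^\omega$, and this fiber will carry a system of equations selected by $x$. Different fibers use almost disjoint sets of variables. Hence a move outside a given fiber fixes only finitely many variables of its system.

Write the forbidden group as $\Gamma^\omega$, where $\Gamma$ is $\bbZ$ or $\bbZ(p)^{<\omega}$.

\begin{lemma}\label{equations}
There are characters $\varphi_k$ of $\Gamma^\omega$ and points $w_k\in\bbT$, for $k\in\omega$, such that $\varphi_k$ depends only on the first $k$ coordinates and the set of $x\in2^\omega$ for which the system
$$\Sigma_x=\{\varphi_k(y)=w_k:x(k)=1\}$$
has a solution $y\in\Gamma^\omega$ is not Borel.
\end{lemma}

\begin{proof}
Each character of $\Gamma^\omega$ depends on finitely many coordinates, and a list of equations can be padded with the equation $0=0$. So it suffices to find a countable family of equations whose solvable subfamilies form a non-Borel set.

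Let $\Gamma=\bbZ(p)^{<\omega}$. View $\Gamma^\omega$ as the group of functions $y:\omega^{<\omega}\setminus\{\emptyset\}\to\bbZ(p)\subseteq\bbT$ with finite support on each level. To a tree $T$ on $\omega$ assign the equations
$$\sum_iy(\langle i\rangle)=\tfrac1p,\qquad y(s)-\sum_iy(s^\frown i)=0\ \ (s\neq\emptyset),\qquad y(s)=0\ \ (\emptyset\neq s\notin T).$$
A branch of $T$ gives a solution with value $1/p$ along the branch and $0$ elsewhere. Conversely, the support of a solution is a nonempty subset of $T$ in which every node has an immediate extension. This is a continuous reduction of illfoundedness to solvability.

Let $\Gamma=\bbZ$. Use the countably many equations $\varphi(y)=w$ with $\varphi$ of finite order and $w\in\bbQ/\bbZ$. Finitely generated abelian groups are residually finite, so each coset of an open subgroup of $\bbZ^\omega$ is the solution set of the equations that hold on it. The same is true of the empty set. Take an action as in Fact \ref{tameness facts}(2), and let $P_n=\{y:y\res n=0\}$. For points $u,v$ of the space acted on, put
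$$C_n(u,v)=\{y:y\cdot\overline{P_n\cdot u}=\overline{P_n\cdot v}\}.$$
This is empty or a coset of a subgroup containing $P_n$. The sets $\overline{P_n\cdot v}$ shrink to $v$, so $\bigcap_nC_n(u,v)=\{y:y\cdot u=v\}$. For fixed $y$, the condition $y\in C_n(u,v)$ is Borel in $(u,v)$, and it depends only on $y\res n$. Assign to $(u,v)$ the equations which hold on $C_n(u,v)$ for some $n$. This assignment is Borel, and the resulting system is solvable exactly when $u$ and $v$ lie in the same orbit.
\end{proof}

Let $T_x$ be the tree of those $s\in\Gamma^{<\omega}$ such that each finite part of $\Sigma_x$ has a solution extending $s$. Its branches are the solutions of $\Sigma_x$, and $x\mapsto T_x$ is Borel. The trees of rank below a fixed countable ordinal form a Borel set. Hence Lemma \ref{equations} implies:
\begin{equation}\label{unbounded}
\text{the ranks of the nonempty wellfounded trees $T_x$ are unbounded in $\omega_1$.}
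\end{equation}

Fix a closed pro-Lie subgroup $H$ of $G$ and a continuous surjective homomorphism $\pi:H\to\Gamma^{2^{<\omega}}$. For $u\in2^{k+1}$ define a character of $H$ by
$$\chi_u(h)=\begin{cases}\varphi_k\big(\pi(h)(u\res0),\dots,\pi(h)(u\res(k-1))\big)&\text{if }u(k)=1,\\0&\text{if }u(k)=0.\end{cases}$$

\begin{lemma}\label{data}
There exist the following objects.
\begin{enumerate}
\item Closed subgroups $N_0\supseteq N_1\supseteq\cdots$ of $G$ converging to $0$.
\item For each nonempty $u\in2^{<\omega}$, an abelian Polish group $L_u\supseteq\bbT$ and a continuous homomorphism $\lambda_u:G\to L_u$ which extends $\chi_u$ and vanishes on $N_{|u|-1}$. Moreover, if $x\in2^\omega$ and $\lambda_{x\res(k+1)}(g)\in\bbT$ for all $k$, then $g\in H$.
\item Elements $e(u,\gamma)\in H$, for $u\in2^{<\omega}$ and $\gamma\in\Gamma$, such that $\pi(e(u,\gamma))$ is $\gamma$ at $u$ and $0$ elsewhere. For each $n$, all sufficiently long $u$ satisfy $e(u,\gamma)\in N_n$ for every $\gamma$.
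\end{enumerate}
If $G$ is pro-Lie, then each $L_u$ can be taken compact and each $G/N_n$ locally compact.
\end{lemma}

\begin{proof}
Let $(H_j)$ be a Lie sequence in $H$. In general, take $N_n=H_n$ and
$$L_u=(G\times\bbT)/\{(h,-\chi_u(h)):h\in H\},$$
with $\lambda_u$ and the inclusion of $\bbT$ induced by the two factors. Then $\lambda_u^{-1}(\bbT)=H$.

If $G$ is pro-Lie, let $(N_n)$ instead be a Lie sequence in $G$. By Fact \ref{pro-Lie facts}(2), choose extensions $\tilde\chi_u$ of $\chi_u$ to $G$, and characters $\psi_k$ with $H=\bigcap_k\ker\psi_k$. Let $L_u=\bbT^2$, with $\bbT$ as the first factor, and let $\lambda_u=(\tilde\chi_u,\psi_{|u|-1})$.

In both cases $\lambda_u$ kills $N_n$ for large $n$. Passing to a subsequence of $(N_n)$ gives (1) and (2). In both cases each $N_n$ contains some $H_j$.

For (3), the claim is that each $\pi(H_j)$ is open. Let $V_j$ be its closure. The group $\Gamma^{2^{<\omega}}/V_j$ is non-archimedean and is a quotient of the Lie group $H/H_j$, so it is discrete. Thus each $V_j$ is open, and $V_j=\pi(H_j)+V_{j+1}$. The $V_j$ converge to $0$, so any $v\in V_j$ can be written as $\sum_{i\geq j}\pi(h_i)$ with $h_i\in H_i$. The series $\sum_{i\geq j}h_i$ converges in $H_j$. Hence $v\in\pi(H_j)$, proving the claim.

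So $\pi(H\cap N_n)$ contains the copy of $\Gamma$ at coordinate $u$ for all but finitely many $u$. Choose $e(u,\gamma)$ in $H\cap N_n$ for the largest $n\leq|u|$ for which this inclusion holds, and in $H$ if there is no such $n$.
\end{proof}

\begin{definition}\label{the space}
Let
$$K=\Big\{(x,z):x\in2^\omega,\ z\in\prod_kL_{x\res(k+1)}\Big\},\qquad g\cdot(x,z)=\big(x,(z_k+\lambda_{x\res(k+1)}(g))_k\big).$$
Give each $L_u$ and each $G/N_n$ a compatible invariant metric bounded by $1$. Such metrics are complete. For $\xi=(x,z)$ and $\xi'=(x',z')$, let $\delta_k(\xi,\xi')$ be the distance from $z_k$ to $z_k'$ if $x\res(k+1)=x'\res(k+1)$, and let it be $1$ otherwise. Put
$$d_n=\max_{k\leq n}2^{-k}\delta_k,\qquad d_K=\sup_nd_n.$$
Then $d_K$ is a complete separable metric, the action is continuous, and every $d_n$ is invariant. If all $L_u$ are compact, then so is $K$.

Let $\rho_n(g,h)$ be the largest of the distances between the images of $g$ and $h$ in $G/N_j$, for $j\leq n$, and in $L_u$, for $1\leq|u|\leq n+1$. It induces a compatible complete invariant metric on $D_n=G/N_n$. Write $[g]_n$ for $g+N_n$. Note that $\rho_m\leq\rho_n$ for $m\leq n$, and that $d_n(g\cdot\xi,h\cdot\xi)\leq\rho_n(g,h)$.

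Choose sequences $(h_n)$ in $G$ and $(q_n)$ in $K$, each listing a countable dense set with every term repeated infinitely often. Let $X$ be the disjoint union of the \emph{pieces} $(K,d_K)$ and $(D_n,\rho_n)$, $n\in\omega$, with
\begin{align*}
d([g]_m,[h]_n)&=2+\rho_m(g,h+h_n)&&(m<n),\\
d([g]_n,\xi)&=2+2^{-n}+d_n(g\cdot q_n,\xi)&&(\xi\in K).
\end{align*}
\end{definition}

Distances inside a piece are at most $1$. Distances between two pieces lie in $[2,4]$ and are $1$-Lipschitz in each variable. The triangle inequality follows. So $X$ is a Polish metric space, and $G$ acts on it continuously and faithfully by isometries. With the choices made for pro-Lie $G$, it is locally compact.

\begin{lemma}\label{isometry group}
$\Iso(X)\cong G$.
\end{lemma}

\begin{proof}
Let $f\in\Iso(X)$. The pieces are the classes of the relation $d\leq1$, so $f$ permutes them. The distance between distinct pieces $D_m$ and $D_n$ is $2$, and the distance between $D_n$ and $K$ is $2+2^{-n}$. Hence $f$ preserves each piece.

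For $m<n$, the pairs at distance exactly $2$ form the graph of the surjection $r_{mn}:D_n\to D_m$ given by $[h]_n\mapsto[h+h_n]_m$. So $f$ commutes with these maps. For $l<m<n$, the map $r_{lm}\circ r_{mn}$ is $r_{ln}$ followed by translation by $h_m$. It follows that $f\res D_l$ commutes with translation by $h_m$ for every $m>l$. By density it commutes with all translations, so it is itself a translation, say by $[g_l]_l$. Commutation with $r_{mn}$ gives $g_n-g_m\in N_m$. Thus $(g_n)$ converges to some $g\in G$, and $f$ agrees with $g$ on every $D_n$.

After composing with the inverse of $g$, one may assume that $f$ fixes every $D_n$ pointwise. Then $d_n(q_n,f\xi)=d_n(q_n,\xi)$ for all $n$ and all $\xi\in K$. Hence $d_K(q,f\xi)=d_K(q,\xi)$ for a dense set of $q$, and $f\xi=\xi$. So $G\to\Iso(X)$ is a continuous bijective homomorphism of Polish groups, and therefore an isomorphism.
\end{proof}

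\begin{proof}[Proof of Theorem \ref{realization}]
It remains to show that $\SR(X)\geq\omega_1$. Fix $\beta<\omega_1$. By \eqref{unbounded}, choose $x$ such that $T_x$ is nonempty and wellfounded of rank at least $\omega\cdot\beta$. Let $K_x$ be the set of points of $K$ with first coordinate $x$. Let $w^x_k=w_k$ if $x(k)=1$, and let $w^x_k=0$ otherwise. Put $a=(x,0)$ and $b=(x,w^x)$.

If $g\cdot a=b$, then $g\in H$ by Lemma \ref{data}(2), and $(\pi(g)(x\res j))_j$ is a solution of $\Sigma_x$. There is no solution, so Lemma \ref{isometry group} gives $\neg(a\E b)$.

Let $Y_n$ be the set of points of $X\setminus K_x$ fixed by $e(x\res j,\gamma)$ for all $j\geq n$ and all $\gamma\in\Gamma$. These sets increase with $n$, and they are $G$-invariant because $G$ is abelian. Their union is $X\setminus K_x$. Indeed, $D_m\subseteq Y_n$ for large $n$ by Lemma \ref{data}(3). If $x'\res n\neq x\res n$ and $j\geq n$, then $x\res j$ is not an initial segment of $x'$. So every $\chi_{x'\res(k+1)}$ kills $e(x\res j,\gamma)$, and $K_{x'}\subseteq Y_n$.

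For $s\in\Gamma^{<\omega}$, let $g_s=\sum_{j<|s|}e(x\res j,s(j))$. For $s\in T_x$, define a permutation $f_s$ of $K_x\cup Y_{|s|}$ by
$$f_s(x,z)=(x,z+w^x),\qquad f_s(c)=g_s\cdot c\quad(c\in Y_{|s|}).$$
If $t\in\Gamma^{<\omega}$ extends $s$, then $g_t$ and $g_s$ agree on $Y_{|s|}$. In particular $f_s\subseteq f_t$ when $s\subseteq t\in T_x$.

Each $f_s$ preserves distances. To see this, use $s\in T_x$ to choose, for each $m$, a sequence $t_m\supseteq s$ of length at least $m$ which satisfies the equations of $\Sigma_x$ of index below $m$. Then $\lambda_{x\res(k+1)}(g_{t_m})=w_k^x$ for $k<m$. So the isometries $g_{t_m}$ converge to $f_s$ on $K_x$, and they equal $f_s$ on $Y_{|s|}$.

The claim is that if $s$ has rank at least $\omega\cdot\alpha$ in $T_x$, then $\bar c\sim_\alpha f_s\bar c$ for every tuple $\bar c$ from the domain of $f_s$. The case $\alpha=0$ was just proved, and limit stages are immediate. Suppose $s$ has rank at least $\omega\cdot\alpha+\omega$, and let $c\in X$. There are arbitrarily long extensions of $s$ of rank at least $\omega\cdot\alpha$. Choose such an extension $t$ with $c\in K_x\cup Y_{|t|}$. By induction,
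$$\bar c\,c\sim_\alpha(f_s\bar c)\,f_t(c)\qquad\text{and}\qquad\bar c\,f_t^{-1}(c)\sim_\alpha(f_s\bar c)\,c.$$
This proves the claim.

Taking $s=\emptyset$ gives $a\sim_\beta b$. Hence $\beta<\SR(a,b)\neq\infty$. As $\beta$ was arbitrary, $\SR(X)=\omega_1$.
\end{proof}

\section{Main Results}\label{main results}

\begin{theorem}\label{effective bound}
Let $X$ be a Polish metric space. Suppose that every closed subgroup of $\Iso(X)$ contained in some fixed neighborhood of the identity is either locally compact, or an abelian pro-Lie group involving no forbidden group. Then $\SR(X)<\omega_1^\CM$ for every countable dense $\CM\subseteq X$.
\end{theorem}

\begin{proof}
Let $H_n$ be the pointwise stabilizer of $\bar c_n=(m_0,\dots,m_{n-1})$. These closed subgroups converge to the identity, so the hypothesis applies to some $H_n$. If $\bar a\E\bar b$, then $C=\{g:g\bar a=\bar b\}$ is a $\Delta^1_1(\CM,\bar a,\bar b)$ left coset of the pointwise stabilizer $S$ of $\bar a$.

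Suppose $H_n$ is locally compact. If $\bar a$ extends $\bar c_n$, then $S\leq H_n$, so $C$ is $\sigma$-compact. By Fact \ref{effective facts}(3), it has a $\Delta^1_1(\CM,\bar a,\bar b)$ member. Lemma \ref{localization} gives the bound.

Suppose $H_n$ is abelian and pro-Lie and involves no forbidden group. Write $H_n=\bbR^\kappa\times G_1$ as in Fact \ref{pro-Lie facts}(1). Then $\kappa$ is finite, since $\bbZ^\omega$ is closed in $\bbR^\omega$. The neighborhood $(-1,1)^\kappa\times G_1$ contains $H_m$ for some $m\geq n$, and so $H_m\leq G_1$. If $\bar a$ extends $\bar c_m$, then $S$ is a closed subgroup of $G_1$. Thus $S$ is pro-Lie and $S^\circ$ is compact. By Fact \ref{pro-Lie facts}(1) applied to $S$, the group $S/S^\circ$ is non-archimedean. It involves no forbidden group, because $H_n$ involves none. Lemma \ref{cosets of isometries} gives a $\Delta^1_1(\CM,\bar a,\bar b)$ member of $C$, and Lemma \ref{localization} applies again.
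\end{proof}

\begin{theorem}\label{dichotomy}
Let $G$ be an abelian Polish group whose sufficiently small closed subgroups are pro-Lie. The following are equivalent.
\begin{enumerate}
\item $\SR(X)<\omega_1^\CM$ for every Polish metric space $X$ with $\Iso(X)\cong G$ and every countable dense $\CM\subseteq X$.
\item $\SR(X)<\omega_1$ for every Polish metric space $X$ with $\Iso(X)\cong G$.
\item No closed pro-Lie subgroup of $G$ involves a forbidden group.
\end{enumerate}
If $G$ is itself pro-Lie, then (3) says that $G$ involves no forbidden group, and it suffices in (2) to consider locally compact $X$.
\end{theorem}

\begin{proof}
Since $\omega_1^\CM$ is countable, (1) implies (2). Theorem \ref{realization} shows that (2) implies (3), and it gives the last assertion. Theorem \ref{effective bound} shows that (3) implies (1).
\end{proof}

For locally compact spaces, no assumption on the group beyond commutativity is needed.

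\begin{corollary}\label{locally compact abelian}
If $X$ is a locally compact Polish metric space whose isometry group is abelian and involves no forbidden group, then $\SR(X)<\omega_1^\CM$ for every countable dense $\CM\subseteq X$. An abelian Polish group is the isometry group of a locally compact Polish metric space of uncountable Scott rank if and only if it is pro-Lie and involves a forbidden group.
\end{corollary}

\begin{proof}
By Theorem \ref{dichotomy}, it is enough to see that $G=\Iso(X)$ is pro-Lie when $G$ is abelian and $X$ is locally compact (compare \cite{Malicki}). The Hausdorff completion $G_i$ of $G$ under the invariant pseudometric $d(gm_i,hm_i)$ is an abelian Polish group. It is isometric to the closure of $Gm_i$ in $X$, so it is locally compact. The diagonal map embeds $G$ topologically into $\prod_iG_i$, and the image is closed because $G$ is Polish. Now apply Fact \ref{pro-Lie facts}.
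\end{proof}

\end{document}
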